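\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\conf}{\varUpsilon}
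\newcommand{\one}{\mathbf{1}}

\title{Entropy concavity and the Shepp--Olkin problem\\for point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider finitely many independent points in a finite set, each with its own law, and record the number of points at each site.
For two sites, Shepp and Olkin conjectured in 1981, and Hillion and Johnson proved, that the entropy of this record is jointly concave in the laws.
We prove this for any number of sites, and for dependent points.
The proof rests on a Bochner identity for the non-local continuity equation on the configuration space.
For every order $0<q\le 1$, we show that:
\begin{itemize}[wide]
\item the R\'enyi entropy of a Poisson multinomial distribution is jointly concave in its parameters;
\item the same holds for independent displacements of Lorentzian point processes, which include Hermitian determinantal processes and random bases of matroids;
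\item over any complete and separable metric space, the R\'enyi divergence of such a displacement from a Poisson measure is jointly convex in the displacement kernel and the intensity.
\end{itemize}
Concavity for all Palm measures in all external fields characterizes Lorentzian polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

The behaviour of the entropy along interpolations of probability measures is one of the main ways in which curvature enters probability theory.
An early discrete question of this kind is due to Shepp and Olkin \cite{SO}.
They studied the entropy of two families of laws: sums of independent Bernoulli variables with different parameters, and multinomial distributions.
For the first family, they conjectured that the entropy is jointly concave in the parameters.
Hillion and Johnson \cite{HJ17} proved the conjecture, and Wang \cite{Wang} has recently extended their theorem to R\'enyi entropies of order less than $1$.

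Both families are instances of the \emph{Poisson multinomial distribution}, the law of the occupation numbers of $n$ independent points with laws $p_1,\dots,p_n$ on a finite set.
To our knowledge, the concavity of its entropy has remained open as soon as there are three sites.
Independence is a second restriction.
The survey \cite[\S 1]{Johnson}, which covers the Shepp--Olkin theorem among other results, singles out the passage to dependent variables as a general open problem.

In this paper we remove both restrictions.
We regard the occupation numbers as a point process, and we use the calculus that Dello Schiavo, Herry and Suzuki \cite{DHS} introduced to study the Ricci curvature of the Poisson space.

\subsection{Main results}

Let $\mu$ be a point process on a space $E$, and $Q$ be a sub-Markov kernel from $E$ to a space $X$.
Independently for each point $e$ of the process, move $e$ according to $Q(e,\cdot)$, and delete it with the remaining probability.
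We write $Q^\star\mu$ for the law of the result, and we consider the kernels for which its intensity is finite on bounded sets.
The Poisson multinomial distribution arises when $\mu$ has exactly one point at each element of $E=\{1,\dots,n\}$ and $Q(i,\cdot)=p_i$.

We call $\mu$ \emph{Lorentzian} if the generating functions of its counts are limits of dehomogenized Lorentzian polynomials (Definition~\ref{d:lorentzian}).
Deterministic configurations, Poisson processes, determinantal processes with Hermitian kernel, and uniform bases of matroids are Lorentzian.
We write $H_q$ for the R\'enyi entropy of order $q$, $\cH_q(\cdot\mid\cdot)$ for the R\'enyi divergence, and $\pi_m$ for the Poisson measure with intensity $m$.
For $q=1$, we get the Shannon entropy and the relative entropy.

\begin{theorem*}
Let $0<q\le1$, and let $\mu$ be a Lorentzian point process. If $X$ is finite, then:
\begin{itemize}[wide]
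\item (Corollary~\ref{t:so}) For independent $x_1,\dots,x_n\in X$ with laws $p_1,\dots,p_n$, the map
\[
(p_1,\dots,p_n)\longmapsto H_q\big(\mathrm{law}(\delta_{x_1}+\dots+\delta_{x_n})\big)
\]
is concave.
\item (Theorem~\ref{t:concave}) More generally, $Q\mapsto H_q(Q^\star\mu)$ is concave.
\end{itemize}
If $X$ is any complete and separable metric space, then:
\begin{itemize}[wide]
\item (Theorem~\ref{t:poisson}) The map $(Q,m)\mapsto\cH_q(Q^\star\mu\mid\pi_m)$ is jointly convex.
\item (Theorem~\ref{t:strong}) The processes $\mu_t=((1-t)Q_0+tQ_1)^\star\mu$ and their intensities $I_t$ satisfy
\begin{multline*}
\cH_1(\mu_t\mid\pi_m)+(1-t)\cH_1(\pi_{I_0}\mid\pi_{I_t})+t\,\cH_1(\pi_{I_1}\mid\pi_{I_t})\\
\le(1-t)\cH_1(\mu_0\mid\pi_m)+t\,\cH_1(\mu_1\mid\pi_m),
\end{multline*}
with equality when $\mu$ is a Poisson process.
\end{itemize}
The Lorentzian assumption is necessary in the following sense:
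\begin{itemize}[wide]
\item (Theorem~\ref{t:converse}) A process with a fixed number of points on a finite set has a Lorentzian generating polynomial if and only if the concavity above holds for all its reduced Palm measures in all external fields.
\end{itemize}
\end{theorem*}

\begin{remark}
The range of $q$ is optimal: for every $q>1$, concavity fails for two Bernoulli variables \cite{Wang}.
\end{remark}

\subsection{Summary of our construction}

Let $q<1$, and let $f_t$ be the law of the occupation numbers along an affine path of kernels.
We have to show that $Z(t)=\sum_\xi f_t(\xi)^q$ is log-concave.
We follow the curve of point processes $\sigma_t=f_t^q/Z(t)$.
As in \cite{DHS}, we describe its motion through the \emph{continuity equation}
\begin{equation}\label{e:intro-ce}
\frac{\dd}{\dd t}\int F\,\dd\sigma_t=\int\D F\,w_t\,\dd C_{\sigma_t},\qquad \D_aF(\xi)\coloneqq F(\xi+\delta_a)-F(\xi),
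\end{equation}
where $C_\sigma$ is the reduced Campbell measure.

Differentiating the law of one point at a time yields a natural vector field $v$.
It need not solve \eqref{e:intro-ce}, but $v+\D G$ does for a suitable potential $G$.
A Bochner identity then expresses $-(\log Z)''$ as three non-negative terms minus a two-point term.
The first of the three comes from the concavity of $f\mapsto f^q$, the second is the squared norm of $\D G$, and the third is the squared norm of $\D^2G$.
The second one is the Ricci term of the Poisson space, with the constant $1$ of the commutation $\D\mathsf P_t=\mathrm e^{-t}\mathsf P_t\D$ for the Ornstein--Uhlenbeck semi-group, on which \cite{DHS} is built.

The Lorentzian property makes the two-point term non-positive, up to an error caused by points sharing a site.
The three non-negative terms together absorb this error.

\subsection{Motivation}

The proof of the Shepp--Olkin conjecture grew out of the search for a discrete form of displacement convexity \cite{HJ16}.
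It is natural to ask for such a property on configuration spaces, where independent displacements are the simplest interpolations.
Two features of the problem on $\Z$ are lost there.
\begin{enumerate}[(i),wide]
\item On an interval of $\Z$, a curve of measures determines its flux.
In higher dimension there are many fluxes, and the Bochner identity produces a square only for gradient fields.
\item For Bernoulli sums, $Z$ itself is concave \cite{Wang}.
This is false with many sites (Remark~\ref{r:tsallis}), so that the global term $(Z')^2$ has to enter the proof.
\end{enumerate}
The potential $G$ takes care of both points.

\subsection{Related works}

\subsubsection{The Shepp--Olkin problem}
Special directions were treated in \cite{SO,Mateev,YJ,Hillion}, monotone directions in \cite{HJ16}, and all directions in \cite{HJ17}.
The idea of attacking the problem with a discrete transport equation is due to \cite{HJ16}.
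The R\'enyi and Tsallis versions were proposed in \cite{HJ17}, and \cite{Wang} determines their range of validity.
These joint concavity theorems concern sums of independent scalar variables.

For several sites and unequal laws, the closest work we know of is that of Karlin and Rinott \cite{KR} and Bapat \cite{Bapat}.
Using Alexandrov's inequality for permanents, \cite{Bapat} proves a conjecture of \cite{KR} on the conditional negative definiteness of matrices of log-probabilities.
This implies that the Shannon entropy increases when two of the laws $p_i$ are averaged, a property weaker than joint concavity.

\subsubsection{Lorentzian polynomials}
These polynomials were introduced, under different names, in \cite{Gurvits,ALOV,BH}, and \cite[\S4.5]{BH} considers the associated probability measures.
It is known from \cite{ALOV,BH} that raising the normalized coefficients to a power $q\le1$ preserves the class.
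Our Lemma~\ref{t:power} is a differentiated form of the matrix fact behind this, which belongs to Schoenberg's theory of negative definite kernels \cite{Schoenberg}.
The R\'enyi entropy involves the powers of the coefficients themselves, and the resulting factorials are the source of the error term mentioned above.

\subsubsection{Non-local transport and Bochner identities}
The geometry of \cite{DHS} is extended to stationary processes in \cite{HS}, and to Papangelou processes in \cite{EHS}.
We take from \cite{DHS} the continuity equation, the role of gradient fields, and the reading of the commutation relation as a curvature bound.
We do not use the transport distance defined there, and we do not claim that our curves are geodesics.

Discrete Bochner identities were used for spectral gaps in \cite{BCDP}.
Computing the second derivative of the logarithm of an integral with the help of an auxiliary equation is the $L^2$ approach to Pr\'ekopa's theorem; see \cite{BL,BBN}.
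A Bochner method for mixed volumes is developed in \cite{SvH}.

\subsection{Outline of the paper}

Section~\ref{s:prelim} defines Lorentzian point processes and proves a tail bound for them.
In Section~\ref{s:ce}, we solve the continuity equation and establish the Bochner identity.
Section~\ref{s:main} begins with our central estimate (Theorem~\ref{t:Z}), from which we derive the concavity theorems, and ends with the converse.
The Appendix contains the lemma on powers of a Lorentzian form.

\section{Preliminary results for point processes}\label{s:prelim}

\subsection{Configurations and displacements}

Throughout, $E$ and $X$ are complete and separable metric spaces.
We write $\conf(X)$ for the set of $\N_0\cup\{\infty\}$-valued Borel measures on $X$ that are finite on bounded sets.
It carries the $\sigma$-algebra generated by the maps $\xi\mapsto\xi(B)$.
A \emph{point process} on $X$ is a probability measure $\nu$ on $\conf(X)$, and its \emph{intensity} is $I_\nu(B)\coloneqq\int\xi(B)\,\nu(\dd\xi)$.
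If $m$ is a measure that is finite on bounded sets, $\pi_m$ is the Poisson process with intensity $m$.

When $X$ is finite, we identify $\conf(X)$ with $\N_0^X$.
We then write $|\xi|=\sum_a\xi_a$, $\xi!=\prod_a\xi_a!$, $z^\xi=\prod_az_a^{\xi_a}$, and $\conf_n=\{\xi:|\xi|=n\}$.
The \emph{generating function} of $\nu$ is $\sum_\xi\nu(\xi)z^\xi$.

A \emph{kernel} is a measurable family $(Q(e,\cdot))_{e\in E}$ of sub-probability measures on $X$.
Given a point process $\mu$ on $E$, we call $Q$ \emph{admissible} if $I_\mu Q\coloneqq\int Q(e,\cdot)\,I_\mu(\dd e)$ is finite on bounded sets.
Admissible kernels form a convex set.
For such a kernel, the displacement $Q^\star\mu$ described in the introduction is a point process on $X$ with intensity $I_\mu Q$.
Multiple points are moved independently of each other.

\subsection{Entropies}

For $0<q<1$ and a probability measure $\nu$ on a countable set, we let
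\[
H_q(\nu)\coloneqq\frac1{1-q}\log\sum_\xi\nu(\xi)^q,\qquad H_1(\nu)\coloneqq-\sum_\xi\nu(\xi)\log\nu(\xi).
\]
For probability measures $\nu$ and $\pi$ on a measurable space, both absolutely continuous with respect to $\tau$, we let
\[
\cH_q(\nu\mid\pi)\coloneqq-\frac1{1-q}\log\int\Big(\frac{\dd\nu}{\dd\tau}\Big)^q\Big(\frac{\dd\pi}{\dd\tau}\Big)^{1-q}\dd\tau\in[0,\infty],
\]
and we write $\cH_1(\nu\mid\pi)$ for the relative entropy.

\begin{theorem}[{\cite[Thms.\ 5 \& 21]{vEH}}]\label{t:renyi}
We have $\cH_q(\nu\mid\pi)\to\cH_1(\nu\mid\pi)$ as $q\uparrow1$.
If $(\mathfrak F_j)$ is an increasing sequence of $\sigma$-algebras generating the whole $\sigma$-algebra, then $\cH_q(\nu|_{\mathfrak F_j}\mid\pi|_{\mathfrak F_j})\to\cH_q(\nu\mid\pi)$ for every $0<q\le1$.
\end{theorem}

\subsection{Lorentzian polynomials}

Let $\cO\coloneqq(0,\infty)^r$.
A homogeneous polynomial $P$ in $r$ variables with non-negative coefficients is \emph{Lorentzian} if, for every $\alpha\in\N_0^r$, the derivative $\partial^\alpha P$ is either zero or log-concave on $\cO$.
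This agrees with the definition in \cite{BH}, by \cite[Thm.\ 2.30]{BH}.

\begin{theorem}[{\cite[Prop.\ 2.2, Thm.\ 2.10, Cor.\ 2.11, Thm.\ 3.10]{BH}}]\label{t:BH}
\leavevmode
\begin{enumerate}[(i),wide]
\item If $P$ is Lorentzian, so are $z\mapsto P(Lz)$ and the directional derivative $\partial_uP$, for every rectangular matrix $L$ and every vector $u$ with non-negative entries.
\item Homogeneous stable polynomials with non-negative coefficients are Lorentzian.
This covers products of linear forms with non-negative coefficients, and $\det(\sum_iz_iT_i)$ for positive semi-definite Hermitian matrices $T_i$.
\item The generating polynomial of the bases of a matroid is Lorentzian.
\end{enumerate}
\end{theorem}

The \emph{polarization} of a homogeneous polynomial $P$ of degree $n$ is the symmetric $n$-linear form $V$ with $V(u,\dots,u)=P(u)$.
If $P\ne0$ has non-negative coefficients, then $V>0$ on $\cO^n$.

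\begin{lemma}\label{t:reverse}
Let $P\neq0$ be Lorentzian of degree $n\ge2$, let $u_3,\dots,u_n\in\cO$, and set $\B\coloneqq V(\cdot,\cdot,u_3,\dots,u_n)$. Then
\begin{equation}\label{e:reverse}
\B(o,o')>0,\qquad\B(o,o)\,\B(u,u)\le\B(o,u)^2,\qquad o,o'\in\cO,\ u\in\R^r.
\end{equation}
\end{lemma}

\begin{proof}
Only the second inequality needs a proof.
The quadratic form $\B(z,z)$ is a positive multiple of $\partial_{u_3}\cdots\partial_{u_n}P(z)$, so it is log-concave on $\cO$.
The vector $u'=u-\B(o,u)\,o/\B(o,o)$ satisfies $\B(o,u')=0$.
Thus $t\mapsto\log(\B(o,o)+t^2\B(u',u'))$ is concave near $0$.
This forces $\B(u',u')\le0$, which is the claim.
\end{proof}

For $P=z_1\cdots z_n$, which corresponds to independent points, \eqref{e:reverse} is Alexandrov's inequality for permanents.

\subsection{Lorentzian point processes}

\begin{definition}\label{d:lorentzian}
Let $\sL^0_r$ be the set of probability measures on $\N_0^r$ with generating function $P(1,z_1,\dots,z_r)$, for some Lorentzian polynomial $P(z_0,\dots,z_r)$.
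Let $\sL_r$ be its weak closure among probability measures on $\N_0^r$.
A point process on $E$ is \emph{Lorentzian} if $(\xi(B_1),\dots,\xi(B_r))$ has its law in $\sL_r$, for all $r$ and all pairwise disjoint bounded Borel sets $B_1,\dots,B_r$.
\end{definition}

\begin{proposition}\label{t:examples}
The following point processes are Lorentzian:
\begin{enumerate}[(i)]
\item deterministic configurations and Poisson processes;
\item processes on a finite set with a Lorentzian generating polynomial, such as the uniform basis of a matroid;
\item determinantal processes whose kernel is a locally trace class Hermitian operator $0\le K\le\mathrm{id}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In the first case, the generating function of the counts is a monomial.
In the second, it is the limit of $(1+\frac1n\sum_im(B_i)(z_i-1))^n$.
For large $n$, this is the dehomogenization of a power of a linear form with non-negative coefficients.

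(ii) Substitute $z_i$ for the variables in $B_i$ and $z_0$ for the remaining ones, and use Theorem~\ref{t:BH}.

(iii) By \cite[Thm.\ 2]{Soshnikov}, the generating function of the counts is the Fredholm determinant $\det(\mathrm{id}+\sum_i(z_i-1)T_i)$, with $T_i=K^{1/2}1_{B_i}K^{1/2}$.
These operators are positive and of trace class, and $\sum_iT_i\le\mathrm{id}$.
Their compressions $T_i'$ to finite-dimensional subspaces approximate them in trace norm.
By Theorem~\ref{t:BH}, $\det(z_0(\mathrm{id}-\sum_iT_i')+\sum_iz_iT_i')$ defines an element of $\sL_r^0$.
We conclude since pointwise convergence of generating functions implies weak convergence.
\end{proof}

\begin{lemma}\label{t:tails}
If $\nu_j\in\sL_r$ converge weakly to a probability measure $\nu$, then there is $c<\infty$ such that
\[
\nu_j(\xi)\le c\,2^{-|\xi|},\qquad\xi\in\N_0^r,\ j\in\N.
\]
\end{lemma}

\begin{proof}
Consider the following property of a law $\nu$:
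\begin{equation}\label{e:subpoisson}
M_\nu\coloneqq\int|\xi|\,\dd\nu<\infty,\qquad\text{and}\qquad\int z^{|\xi|}\,\dd\nu\le\exp\big((z-1)M_\nu\big),\quad z>0.
\end{equation}
It holds on $\sL_r^0$, because the concave function $\log P(1,z,\dots,z)$ lies below its tangent at $z=1$.

Suppose that $\nu_j\to\nu$, and that each $\nu_j$ satisfies \eqref{e:subpoisson}.
Taking $z=1/2$ gives $M_{\nu_j}\le-2\log\int2^{-|\xi|}\dd\nu_j$, and the right-hand side converges to a finite limit.
Taking $z=2$ then gives $\sup_j\int2^{|\xi|}\dd\nu_j<\infty$, which implies the required bound.
It also implies that $M_{\nu_j}\to M_\nu$, so that $\nu$ satisfies \eqref{e:subpoisson} by Fatou's lemma.
Applied to sequences in $\sL_r^0$, this argument shows that \eqref{e:subpoisson} holds on $\sL_r$.
It therefore applies to sequences in $\sL_r$.
\end{proof}

\section{Continuity equation}\label{s:ce}

In this section, $X$ is finite, $n\ge2$, and $\sigma$ is a probability measure on $\conf_n$ with full support.

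\subsection{Difference operator, Campbell measure, vector fields}

Let $(x_1,\dots,x_n)$ be the exchangeable random vector in $X^n$ such that $\xi\coloneqq\sum_i\delta_{x_i}$ has law $\sigma$.
We write $\E$ for its expectation, and
\[
\xi^i\coloneqq\xi-\delta_{x_i},\qquad\eta\coloneqq\xi-\delta_{x_1}-\delta_{x_2}.
\]
The \emph{reduced Campbell measure} $C_\sigma$ is $n$ times the law of $(\xi^1,x_1)$.
A \emph{vector field} is a function $v\colon\conf_{n-1}\times X\to\R$, and we abbreviate $v_i\coloneqq v(\xi^i,x_i)$.
The \emph{difference operator} is $\D_aF(\zeta)\coloneqq F(\zeta+\delta_a)-F(\zeta)$.

Let $(\sigma_t)$ be a smooth curve of probability measures on $\conf_n$ with $\sigma_0=\sigma$.
A vector field $w$ solves the \emph{continuity equation} at $t=0$ if
\begin{equation}\label{e:ce}\tag{$\mathbf{CE}$}
\frac{\dd}{\dd t}\Big|_{t=0}\int F\,\dd\sigma_t=\int\D F\,w\,\dd C_\sigma=n\,\E\big[(F(\xi)-F(\xi^1))\,w_1\big],\qquad F\colon\conf(X)\to\R.
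\end{equation}
This is the equation of \cite[\S4]{DHS} with flux $wC_\sigma$.
Testing it on functions supported on $\conf_{n-1}$ and on $\conf_n$, we see that it amounts to
\[
\E[w_1\mid\xi^1]=0,\qquad\sum_iw_i=\partial_t|_{t=0}\log\sigma_t(\xi).
\]

\subsection{Solving the equation by a gradient correction}

\begin{lemma}\label{t:corrector}
Let $v$ be a vector field, and set $\beta\coloneqq n\,\E[v_1]$.
There exists $G\colon\conf_{n-1}\cup\conf_n\to\R$ such that the variables $Y_i\coloneqq\D_{x_i}G(\xi^i)=G(\xi)-G(\xi^i)$ satisfy
\begin{equation}\label{e:corrector}
\E[v_1+Y_1\mid\xi^1]=0,\qquad\sum_{i=1}^nY_i=-\beta.
\end{equation}
In particular, if $\partial_t|_{t=0}\log\sigma_t(\xi)=\sum_iv_i-\beta$, then $v+\D G$ solves \eqref{e:ce}.
\end{lemma}

\begin{proof}
Consider the Markov operator on $\conf_{n-1}$ given by
\[
\mathsf Mg(\zeta)\coloneqq\E\Big[\frac1n\sum_ig(\xi^i)\,\Big|\,\xi^1=\zeta\Big].
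\]
It adds a point, each site having positive probability, and then removes a uniformly chosen point.
It is thus irreducible.
By exchangeability, the law of $\xi^1$ is invariant.
Hence the range of $\mathrm{id}-\mathsf M$ consists of the functions that are centred for this law, and we can solve
\[
(g-\mathsf Mg)(\xi^1)=\E[v_1\mid\xi^1]-\beta/n.
\]
Set $G\coloneqq g$ on $\conf_{n-1}$, and $G(\xi)\coloneqq\frac1n\sum_ig(\xi^i)-\beta/n$ on $\conf_n$.
Then $\sum_iY_i=-\beta$, and
\[
\E[Y_1\mid\xi^1]=(\mathsf Mg-g)(\xi^1)-\beta/n=-\E[v_1\mid\xi^1].\qedhere
\]
\end{proof}

\subsection{A Bochner identity}

The continuity equation does not involve the values of $G$ on $\conf_{n-2}$.
The next identity holds for every choice of these values, a freedom that we use in Section~\ref{s:local}.

\begin{proposition}\label{t:bochner}
Let $v$, $\beta$ and $G$ be as in Lemma~\ref{t:corrector}, and extend $G$ arbitrarily to $\conf_{n-2}$. Set
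\[
y_1\coloneqq\D_{x_1}G(\eta),\qquad y_2\coloneqq\D_{x_2}G(\eta),\qquad\Delta\coloneqq\D_{x_1}\D_{x_2}G(\eta).
\]
Then $Y_1-y_1=Y_2-y_2=\Delta$, and
\begin{equation}\label{e:bochner}
\beta^2+n(n-1)\,\E[v_1y_2+v_2y_1+y_1y_2]=n\,\E[Y_1^2]+n(n-1)\,\E[\Delta^2].
\end{equation}
\end{proposition}

\begin{proof}
We have $y_1=G(\xi^2)-G(\eta)$ and $y_2=G(\xi^1)-G(\eta)$.
Thus $Y_1-y_1$ and $Y_2-y_2$ both equal $G(\xi)-G(\xi^1)-G(\xi^2)+G(\eta)=\Delta$.

The conditional law of $x_1$ given $(x_2,\dots,x_n)$ depends only on $\xi^1$, and $y_2$ is a function of $(x_2,\dots,x_n)$.
The first relation in \eqref{e:corrector} therefore gives $\E[v_1y_2]=-\E[Y_1y_2]$.
By symmetry, $\E[v_2y_1]=-\E[Y_2y_1]$.
Hence
\[
\E[v_1y_2+v_2y_1+y_1y_2]=\E\big[(Y_1-y_1)(Y_2-y_2)-Y_1Y_2\big]=\E[\Delta^2]-\E[Y_1Y_2].
\]
Squaring the second relation in \eqref{e:corrector} gives $\beta^2=n\,\E[Y_1^2]+n(n-1)\,\E[Y_1Y_2]$.
The two identities combine into \eqref{e:bochner}.
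\end{proof}

\begin{remark}
The term $n\,\E[Y_1^2]=\int|\D G|^2\,\dd C_\sigma$ is the diagonal part of the square of a sum over the points.
On the Poisson space, the same diagonal part gives the identity operator in the commutator of $\D$ with the Skorokhod divergence, and thereby the rate $1$ in $\D\mathsf P_t=\mathrm e^{-t}\mathsf P_t\D$.
\end{remark}

\section{Concavity of the entropy on configuration spaces}\label{s:main}

\subsection{Log-concavity of power sums}

Let $P$ be a Lorentzian polynomial of degree $n$ in $r$ variables, and $X$ be a finite set.
For a family $k=(k_a)_{a\in X}$ of vectors in $[0,\infty)^r$, define the numbers $f_k(\xi)\geq0$ by
\[
P\Big(\sum_{a\in X}z_ak_a\Big)=\sum_{\xi\in\conf_n}f_k(\xi)\,z^\xi.
\]
In order to treat entropies and divergences at once, we fix a subset $A\subset X$.
The sites in $A$ carry the counting measure, and the others carry Poisson weights.

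\begin{theorem}\label{t:Z}
Let $0<q<1$ and $s\coloneqq1-q$. The function
\[
Z(k,\lambda)\coloneqq\sum_{\xi\in\conf_n}f_k(\xi)^q\prod_{a\in X\setminus A}\Big(\frac{\lambda_a^{\xi_a}}{\xi_a!}\Big)^s
\]
is jointly log-concave in $k\in([0,\infty)^r)^X$ and $\lambda\in[0,\infty)^{X\setminus A}$.
\end{theorem}

The proof takes up the rest of this subsection.
We can assume that $P\ne0$ and $n\ge1$.
Since $Z$ is continuous, it suffices to prove log-concavity where all the entries of $k$ and $\lambda$ are positive.
We thus fix an affine path $(k(t),\lambda(t))$ with positive entries near $t=0$, and write $Z(t)$ for the value of $Z$ along it.
We have to show that $(\log Z)''(0)\le0$.
We set $\lambda_a(t)\coloneqq1$ for $a\in A$.
Unless a time is indicated, all functions and derivatives are evaluated at time $0$.

\subsubsection{The second derivative}

We give each point its own time variable.
Let $V$ be the polarization of $P$.
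For $x\in X^n$ and $\xi=\sum_i\delta_{x_i}$, define
\begin{equation}\label{e:Psi}
\Psi(x;t_1,\dots,t_n)\coloneqq V\big(k_{x_1}(t_1),\dots,k_{x_n}(t_n)\big)^q\ \prod_{i=1}^n\lambda_{x_i}(t_i)^s\ \prod_{a\in A}(\xi_a!)^s>0.
\end{equation}
A configuration $\xi$ has $n!/\xi!$ orderings $x$, and $f_k(\xi)=\frac{n!}{\xi!}V(k_{x_1},\dots,k_{x_n})$.
Therefore
\begin{equation}\label{e:ZPsi}
Z(t)=(n!)^{-s}\sum_{x\in X^n}\Psi(x;t,\dots,t).
\end{equation}
Let $\E$ be the expectation for the probability measure on $X^n$ proportional to $\Psi(x;0)$.
This measure is exchangeable and has full support.
Writing $\partial_i$ for the derivative in $t_i$, we set
\[
\ell_i\coloneqq\frac{V(k_{x_1},\dots,\dot k_{x_i},\dots,k_{x_n})}{V(k_{x_1},\dots,k_{x_n})},\qquad\gamma_i\coloneqq\frac{\dot\lambda_{x_i}}{\lambda_{x_i}},\qquad v_i\coloneqq\frac{\partial_i\Psi}{\Psi}=q\ell_i+s\gamma_i.
\]
Both $V(k_{x_1}(t_1),\dots,k_{x_n}(t_n))$ and $\lambda_{x_i}(t_i)$ are affine in $t_i$, so that
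\begin{equation}\label{e:same-slot}
\frac{\partial_i^2\Psi}{\Psi}=v_i^2-q\ell_i^2-s\gamma_i^2=-qs\,(\ell_i-\gamma_i)^2.
\end{equation}
If $n=1$, this shows that $Z''(0)\le0$, and we are done.

From now on, $n\ge2$, and we use the notation of Section~\ref{s:ce}.
By symmetry of $V$, we have $v_i=v(\xi^i,x_i)$ for a vector field $v$.
Moreover, $\beta=n\,\E[v_1]=(\log Z)'(0)$.
From \eqref{e:ZPsi} and \eqref{e:same-slot}, we get
\[
(\log Z)''(0)=-nqs\,\E[(\ell_1-\gamma_1)^2]+n(n-1)\,\E\Big[\frac{\partial_1\partial_2\Psi}{\Psi}\Big]-\beta^2.
\]
Let $G$ be given by Lemma~\ref{t:corrector}, with an extension to $\conf_{n-2}$ to be chosen below, and set
\[
R\coloneqq\frac{\partial_1\partial_2\big(\exp(t_1y_1+t_2y_2)\,\Psi\big)}{\Psi}=\frac{\partial_1\partial_2\Psi}{\Psi}+v_1y_2+v_2y_1+y_1y_2.
\]
The Bochner identity \eqref{e:bochner} turns the formula for $(\log Z)''(0)$ into
\begin{equation}\label{e:second}
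-\frac1n(\log Z)''(0)=qs\,\E[(\ell_1-\gamma_1)^2]+\E[Y_1^2]+(n-1)\,\E[\Delta^2]-(n-1)\,\E[R].
\end{equation}

\subsubsection{The two-point term}\label{s:local}

Let $J\coloneqq\#\{i\ne1:x_i=x_1\}$.
It is a function of $(\xi^1,x_1)$.

\begin{lemma}\label{t:local}
The extension of $G$ to $\conf_{n-2}$ can be chosen in such a way that
\begin{equation}\label{e:local}
\E[R]\le\E\Big[1_{\{x_1=x_2\in A\}}\,\frac s{J+s}\,(v_1+y_1)^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_3,\dots,x_n$, and hence $\eta$.
All the objects below depend on these points only through $\eta$.
The form $\B\coloneqq V(\cdot,\cdot,k_{x_3},\dots,k_{x_n})$ satisfies \eqref{e:reverse}.
For $a,b\in X$, set
\[
\omega_a(t)\coloneqq\begin{cases}(\eta_a+1)^s,&a\in A,\\ \lambda_a(t)^s,&a\notin A,\end{cases}
\qquad
\theta_{ab}\coloneqq\begin{cases}\big(\frac{\eta_a+2}{\eta_a+1}\big)^s,&a=b\in A,\\ 1,&\text{otherwise},\end{cases}
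\]
and consider the smooth curves in $\cO$
\[
u_a(t)\coloneqq\big(\exp(t\,\D_aG(\eta))\,\omega_a(t)\big)^{1/q}\,k_a(t).
\]
By \eqref{e:Psi}, there is $c=c(\eta)>0$ such that, for $x=(a,b,x_3,\dots,x_n)$,
\begin{equation}\label{e:factor}
\exp(t_1y_1+t_2y_2)\,\Psi(x;t_1,t_2,0,\dots,0)=c\,\theta_{ab}\,\B\big(u_a(t_1),u_b(t_2)\big)^q.
\end{equation}
Thus $\Psi R=c\,\theta_{ab}M_{ab}$ at this $x$, where $M_{ab}\coloneqq\partial_1\partial_2\big[\B(u_a(t_1),u_b(t_2))^q\big]$.

Let $\one=(1,\dots,1)$.
Since $\D_aG(\eta)=G(\eta+\delta_a)-G(\eta)$, the quantity
\[
\frac{\dd}{\dd t}\Big|_{t=0}\sum_{a\in X}\B(\one,u_a(t))^q
\]
is an affine function of $G(\eta)$, with slope $-\sum_a\omega_a\,\B(\one,k_a)^q\ne0$.
We choose $G(\eta)$ so that this quantity vanishes.
Lemma~\ref{t:power} with $o=\one$ then gives
\[
\sum_{a,b\in X}M_{ab}\le0.
\]
Next, we apply Lemma~\ref{t:power} to the single curve $u_a$, with $o=u_a(0)$.
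By \eqref{e:factor}, the logarithmic derivative of $\B(u_a(t),u_a(0))^q$ at $t=0$ is the value of $v_1+y_1$ at $(a,a,x_3,\dots,x_n)$.
At this point, we thus have
\[
M_{aa}\le\B(u_a,u_a)^q\,(v_1+y_1)^2=\frac{\Psi}{c\,\theta_{aa}}\,(v_1+y_1)^2.
\]
Since $\theta_{aa}\ge1$, the last two displays yield
\begin{align*}
\sum_{a,b\in X}(\Psi R)(a,b,x_3,\dots,x_n)&=c\sum_{a,b\in X}M_{ab}+c\sum_{a\in A}(\theta_{aa}-1)M_{aa}\\
&\le\sum_{a\in A}\Big(1-\frac1{\theta_{aa}}\Big)\big(\Psi\,(v_1+y_1)^2\big)(a,a,x_3,\dots,x_n).
\end{align*}
When $x_1=x_2=a\in A$, we have $J=\eta_a+1$.
By Bernoulli's inequality, $\theta_{aa}=(1+1/J)^s\le1+s/J$, that is, $1-1/\theta_{aa}\le s/(J+s)$.
We obtain \eqref{e:local} by summing over $x_3,\dots,x_n$ and normalizing.
\end{proof}

\subsubsection{Absorbing the multiple points}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
Choose $G$ as in Lemma~\ref{t:local}, and set $W\coloneqq\frac sqv_1^2+Y_1^2$, a function of $(\xi^1,x_1)$.
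Recall that $y_1=Y_1-\Delta$.
When $J\ge1$, the Cauchy--Schwarz inequality and $q+s=1$ give
\[
(v_1+y_1)^2=(v_1+Y_1-\Delta)^2\le\Big(\frac qs+1+\frac1J\Big)\big(W+J\Delta^2\big)=\frac{J+s}{s}\Big(\frac WJ+\Delta^2\Big).
\]
By exchangeability, the conditional probability of $\{x_2=x_1\}$ given $(\xi^1,x_1)$ is $J/(n-1)$.
Hence \eqref{e:local} implies
\begin{align*}
(n-1)\,\E[R]&\le(n-1)\,\E\Big[1_{\{x_1=x_2\in A\}}\Big(\frac WJ+\Delta^2\Big)\Big]\\
&\le\E\big[1_{\{x_1\in A\}}W\big]+(n-1)\,\E[\Delta^2].
\end{align*}
On $\{x_1\in A\}$, we have $\gamma_1=0$ and $v_1=q\ell_1$, so that $W=qs(\ell_1-\gamma_1)^2+Y_1^2$.
The right-hand side of \eqref{e:second} is therefore non-negative.
\end{proof}

\subsection{The Shepp--Olkin theorem over a finite space}

\begin{theorem}\label{t:concave}
Let $\mu$ be a Lorentzian point process on $E$, let $X$ be finite, and let $0<q\le1$.
Then $Q\mapsto H_q(Q^\star\mu)$ is finite and concave on the set of admissible kernels.
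Moreover, $(Q,m)\mapsto\cH_q(Q^\star\mu\mid\pi_m)$ is jointly convex.
\end{theorem}

\begin{proof}
Let $X=\{1,\dots,d\}$, and assume first that $q<1$.
Set
\[
S(\nu)\coloneqq\sum_\xi\nu(\xi)^q,\qquad S(\nu,m)\coloneqq\sum_\xi\nu(\xi)^q\,\pi_m(\xi)^{1-q}.
\]
By Lemma~\ref{t:tails} and dominated convergence, both are finite and weakly continuous in $\nu\in\sL_d$.
Fix admissible kernels $Q_0,Q_1$ and intensities $m_0,m_1$.
Write $Q_t$ and $m_t$ for their affine interpolations, and $\mu_t\coloneqq Q_t^\star\mu$.
We claim that $\mu_t\in\sL_d$ for $t\in[0,1]$, and that, for $t\in(0,1)$,
\begin{equation}\label{e:claim}
S(\mu_t)\ge S(\mu_0)^{1-t}S(\mu_1)^t,\qquad S(\mu_t,m_t)\ge S(\mu_0,m_0)^{1-t}S(\mu_1,m_1)^t.
\end{equation}
This is the theorem for $q<1$.
The claim is preserved when curves $(\mu_t)$ converge weakly for each $t$.

\paragraph{Finite $E$.}
Let $E=\{1,\dots,r\}$ and $\mu\in\sL_r^0$, with polynomial $P(z_0,\dots,z_r)$ of degree $n$.
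We add to $X$ a site $\dagger$, which collects the deleted points.
For a kernel $Q$, set
\[
k_a\coloneqq\big(0,Q(1,a),\dots,Q(r,a)\big),\quad a\in X,\qquad k_\dagger\coloneqq\one-\sum_{a\in X}k_a.
\]
These vectors have non-negative entries and depend affinely on $Q$.
The polynomial $P(z_\dagger k_\dagger+\sum_{a\in X}z_ak_a)$ is Lorentzian by Theorem~\ref{t:BH}.
At $z_\dagger=1$, it is the generating function of $\mu$ evaluated at $(1+\sum_aQ(i,a)(z_a-1))_{i\le r}$, which is the generating function of $Q^\star\mu$.
Thus $Q^\star\mu\in\sL_d^0$, this law is carried by $\{|\xi|\le n\}$, and
\[
Q^\star\mu(\xi)=f_k\big(\xi+(n-|\xi|)\delta_\dagger\big),\qquad|\xi|\le n.
\]
We apply Theorem~\ref{t:Z} on $X\cup\{\dagger\}$.
For $A=X\cup\{\dagger\}$, we have $S(Q^\star\mu)=Z(k)$.
For $A=\{\dagger\}$, we have $S(Q^\star\mu,m)=\exp(-(1-q)m(X))\,Z(k,m)$.
Both functions are log-concave, which proves \eqref{e:claim}.

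On a countable set, weak convergence of probability measures is convergence in total variation, and $Q^\star$ contracts the total variation distance.
The claim thus extends to all $\mu\in\sL_r$.

\paragraph{General $E$.}
Let $(E_j)$ be balls increasing to $E$, and set
\[
Q_i^j(e,a)\coloneqq1_{E_j}(e)\,2^{-j}\lfloor2^jQ_i(e,a)\rfloor,\quad i=0,1,\qquad Q_t^j\coloneqq(1-t)Q_0^j+tQ_1^j.
\]
For fixed $j$, these kernels vanish outside $E_j$, and are constant on the cells of a common finite Borel partition of $E_j$.
Hence $(Q_t^j)^\star\mu$ is a displacement of the vector of counts in these cells, and the claim holds for this curve by the previous step.

Since $Q_t^j\le Q_t$, we can couple the two displacements so that a point at $e$ has different fates with probability $(Q_t-Q_t^j)(e,X)$.
The total variation distance between $(Q_t^j)^\star\mu$ and $\mu_t$ is thus at most
\[
\int(Q_t-Q_t^j)(e,X)\,I_\mu(\dd e).
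\]
This tends to $0$ by admissibility and dominated convergence, and the claim follows.

\paragraph{The order $1$.}
For $\nu\in\sL_d$, Lemma~\ref{t:tails} shows that $q\mapsto\sum_\xi\nu(\xi)^q$ can be differentiated term by term on $(0,\infty)$.
Thus $H_q(\nu)\to H_1(\nu)<\infty$ as $q\uparrow1$.
The divergences converge by Theorem~\ref{t:renyi}.
Concavity and convexity pass to the limit.
\end{proof}

Taking for $\mu$ the deterministic configuration $\delta_1+\dots+\delta_n$, we obtain the Shepp--Olkin theorem in every dimension.

\begin{corollary}\label{t:so}
Let $x_1,\dots,x_n$ be independent random elements of a finite set, with laws $p_1,\dots,p_n$.
For every $0<q\le1$, the R\'enyi entropy of order $q$ of $\delta_{x_1}+\dots+\delta_{x_n}$ is a concave function of $(p_1,\dots,p_n)$.
\end{corollary}

We record two consequences for particle systems.

\begin{corollary}\label{t:particles}
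\leavevmode
\begin{enumerate}[(i),wide]
\item Let $\mu$ be a Lorentzian point process on a finite set $X$, and $Q$ be a doubly stochastic matrix on $X$.
Then $H_q(Q^\star\mu)\ge H_q(\mu)$ for $0<q\le1$.
\item Let $(U_e)_{e\in\Z^d}$ be independent with common law $p$ on $\Z^d$.
The Shannon entropy per site of the perturbed lattice $\sum_e\delta_{e+U_e}$ is a concave function of $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Birkhoff's theorem, $Q$ is a convex combination of permutation matrices, and these leave $H_q$ unchanged.

(ii) For a finite box $\Lambda$, the kernel $Q(e,a)=p(a-e)$ from $\Z^d$ to $\Lambda$ is affine in $p$, and admissible for the deterministic configuration $\sum_e\delta_e$.
The entropy of the occupation numbers in $\Lambda$ is thus finite and concave in $p$.
Divide by $|\Lambda|$ and let $\Lambda\uparrow\Z^d$; the limit exists by stationarity and subadditivity.
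\end{proof}

\subsection{Convexity on the Poisson space}

We now let $X$ be any complete and separable metric space.

\begin{theorem}\label{t:poisson}
Let $\mu$ be a Lorentzian point process on $E$, and $0<q\le1$.
Then $\cH_q(Q^\star\mu\mid\pi_m)$ is jointly convex in the admissible kernel $Q$ and the intensity $m$.
\end{theorem}

\begin{theorem}\label{t:strong}
Let $\mu$ be a Lorentzian point process on $E$, and $Q_0,Q_1$ be admissible.
Set $\mu_t\coloneqq((1-t)Q_0+tQ_1)^\star\mu$ and $I_t\coloneqq I_{\mu_t}$.
For every intensity $m$ and every $t\in(0,1)$,
\begin{multline}\label{e:strong}
\cH_1(\mu_t\mid\pi_m)+(1-t)\cH_1(\pi_{I_0}\mid\pi_{I_t})+t\,\cH_1(\pi_{I_1}\mid\pi_{I_t})\\
\le(1-t)\cH_1(\mu_0\mid\pi_m)+t\,\cH_1(\mu_1\mid\pi_m).
\end{multline}
Equality holds if $\mu$ is a Poisson process.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:poisson} and~\ref{t:strong}]
We first reduce to a finite space.
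Let $(O_i)$ be a countable base of $X$ made of bounded open sets, and let $X_j$ be the finite set of atoms of the ring generated by $O_1,\dots,O_j$.
The $\sigma$-algebras $\mathfrak F_j$ generated by $(\xi(B))_{B\in X_j}$ increase, and they generate the $\sigma$-algebra of $\conf(X)$ by the monotone class theorem.

Under $Q^\star\mu$, the vector $(\xi(B))_{B\in X_j}$ is the displacement of $\mu$ by the admissible kernel $(e,B)\mapsto Q(e,B)$ from $E$ to $X_j$.
Under $\pi_m$, it is a Poisson process on $X_j$ with intensity $B\mapsto m(B)$.
By Theorem~\ref{t:renyi}, every divergence in the two statements is the limit of its counterpart on $X_j$.
As all the terms are non-negative, it suffices to consider finite $X$.
Theorem~\ref{t:poisson} is then contained in Theorem~\ref{t:concave}.

For \eqref{e:strong}, we can assume that $I_0$ and $I_1$ vanish wherever $m$ does, since otherwise both sides are infinite.
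For an intensity $I$ with this property,
\[
\mathsf h(I\mid m)\coloneqq\cH_1(\pi_I\mid\pi_m)=\sum_{a\in X}\Big(I_a\log\frac{I_a}{m_a}-I_a+m_a\Big).
\]
The function $\log(\pi_I/\pi_m)$ is affine on the support of $\pi_I$, so that
\[
\cH_1(\nu\mid\pi_m)=\cH_1(\nu\mid\pi_I)+\mathsf h(I\mid m)\qquad\text{whenever }I_\nu=I.
\]
Since $I_t=(1-t)I_0+tI_1$, joint convexity gives
\[
\cH_1(\mu_t\mid\pi_{I_t})\le(1-t)\cH_1(\mu_0\mid\pi_{I_0})+t\,\cH_1(\mu_1\mid\pi_{I_1}),
\]
while the formula for $\mathsf h$ gives
\[
\mathsf h(I_t\mid m)+(1-t)\,\mathsf h(I_0\mid I_t)+t\,\mathsf h(I_1\mid I_t)=(1-t)\,\mathsf h(I_0\mid m)+t\,\mathsf h(I_1\mid m).
\]
The sum of the last two displays is \eqref{e:strong}.
If $\mu$ is a Poisson process, then $\mu_t=\pi_{I_t}$ for all $t$, and both displays are equalities.
\end{proof}

\subsection{Optimality of the assumptions}

Let $E=\{1,\dots,r\}$, and let $\mu$ be a point process on $E$ with exactly $n$ points and generating polynomial $P$.
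For $\alpha\in\N_0^r$ with $\partial^\alpha P\ne0$, and $o\in\cO$, let $\mu_{\alpha,o}$ be the process with generating polynomial
\[
P_{\alpha,o}(z)\coloneqq\frac{(\partial^\alpha P)(o_1z_1,\dots,o_rz_r)}{(\partial^\alpha P)(o)}.
\]
This is the reduced Palm measure of $\mu$ at $\alpha$, in the external field $o$.

\begin{theorem}\label{t:converse}
Let $0<q\le1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is Lorentzian;
\item $Q\mapsto H_q(Q^\star\mu_{\alpha,o})$ is concave for all $\alpha$, all $o$, and every finite $X$;
\item $Q\mapsto H_q(Q^\star\mu_{\alpha,o})$ is concave for all $\alpha$ and all $o$, when $X$ is a single site.
\end{enumerate}
\end{theorem}

\begin{proof}
If $P$ is Lorentzian, so is $P_{\alpha,o}$, by Theorem~\ref{t:BH}.
Thus (i) implies (ii), by Proposition~\ref{t:examples} and Theorem~\ref{t:concave}.
Clearly, (ii) implies (iii).

Assume (iii).
We have to show that the Hessian of $\log P_{\alpha,o}$ at $\one$ is negative semi-definite, for all $\alpha$ and $o$.
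This is clear if the degree $N$ of $P_{\alpha,o}$ is at most $1$.
Otherwise, let $(e_1,\dots,e_N)$ be a uniform ordering of the points of $\mu_{\alpha,o}$.
Take $\varphi\in\R^E$ with $\E[\varphi(e_1)]=0$, and set $\kappa\coloneqq\E[\varphi(e_1)\varphi(e_2)]$.
For small $t$, we keep a point at $e$ with probability $\frac12+t\varphi(e)$.
The law $\nu_t$ of the number of surviving points has generating function
\[
\E\prod_{i=1}^N\Big(\frac{1+z}2+t\varphi(e_i)(z-1)\Big)=\Big(\frac{1+z}2\Big)^N+t^2\kappa\binom N2(z-1)^2\Big(\frac{1+z}2\Big)^{N-2}+O(t^3).
\]
Let $b_N(j)\coloneqq2^{-N}\binom Nj$, and let $g$ be the gradient of $H_q$ at $\nu_0=b_N$. Then
\[
H_q(\nu_t)=H_q(\nu_0)+t^2\kappa\binom N2\sum_{j=0}^{N-2}b_{N-2}(j)\big(g(j+2)-2g(j+1)+g(j)\big)+O(t^3).
\]
If $q<1$, then $g$ is a positive multiple of $b_N^{q-1}$; if $q=1$, then $g=-1-\log b_N$.
In both cases $g$ is strictly convex, because $b_N$ is strictly log-concave.
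The sum above is thus positive, and concavity forces $\kappa\le0$.

For arbitrary $\varphi$, we apply this to $\varphi-\E[\varphi(e_1)]$, and we get $\E[\varphi(e_1)\varphi(e_2)]\le\E[\varphi(e_1)]^2$.
The Hessian of $\log P_{\alpha,o}$ at $\one$ in the direction $\varphi$ is therefore
\[
N(N-1)\,\E[\varphi(e_1)\varphi(e_2)]-N^2\,\E[\varphi(e_1)]^2\le0.\qedhere
\]
\end{proof}

\begin{remark}\label{r:tsallis}
For $0<q<1$, the concavity of the power sum proved in \cite{Wang} for Bernoulli sums does not extend to arbitrarily many sites.
Indeed, put one point at each of $n$ sites, and keep each with probability $t$.
The power sum is $\psi(t)^n$, with $\psi(t)=t^q+(1-t)^q$.
Its second derivative is $n\psi^{n-2}\big((n-1)(\psi')^2+\psi\psi''\big)$, which is positive at $t=1/4$ for large $n$.
The logarithm in Theorem~\ref{t:concave} is thus needed.
\end{remark}

\section{Appendix}

\begin{lemma}\label{t:power}
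Let $\B$ be a symmetric bilinear form on $\R^r$ satisfying \eqref{e:reverse}.
Let $0<q<1$, let $o\in\cO$, and let $(u_a)$ be finitely many smooth curves in $\cO$. Then
\[
\sum_{a,b}\frac{\partial^2}{\partial t_1\partial t_2}\Big|_{t_1=t_2=0}\B\big(u_a(t_1),u_b(t_2)\big)^q\le\B(o,o)^{-q}\Big(\frac{\dd}{\dd t}\Big|_{t=0}\sum_a\B(o,u_a(t))^q\Big)^2.
\]
\end{lemma}

\begin{proof}
The statement is unchanged by rescaling $o$, so we assume that $\B(o,o)=1$.
Set $l(u)\coloneqq\B(o,u)$ and $\langle u,u'\rangle\coloneqq l(u)l(u')-\B(u,u')$.
By \eqref{e:reverse}, the bilinear form $\langle\cdot,\cdot\rangle$ is positive semi-definite, and $l>0$ on $\cO$.
For $u\in\cO$, the vector $\hat u\coloneqq u/l(u)$ satisfies $\langle\hat u,\hat u\rangle=1-\B(\hat u,\hat u)<1$.
By the Cauchy--Schwarz inequality, $|\langle\hat u,\hat u'\rangle|<1$ for all $u,u'\in\cO$.

For $|z|<1$, we have $1-(1-z)^q=\sum_{j\ge1}c_jz^j$ with $c_j=(-1)^{j+1}\binom qj>0$.
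Hence
\[
\Gamma(u,u')\coloneqq l(u)^ql(u')^q-\B(u,u')^q=l(u)^ql(u')^q\sum_{j\ge1}c_j\langle\hat u,\hat u'\rangle^j.
\]
By the Schur product theorem, $\Gamma$ is a positive semi-definite kernel on $\cO$.
It is also smooth.
We integrate it in both variables against $\varepsilon^{-1}\sum_a(\delta_{u_a(\varepsilon)}-\delta_{u_a(0)})$, and let $\varepsilon\to0$.
This gives
\[
\sum_{a,b}\frac{\partial^2}{\partial t_1\partial t_2}\Big|_{t_1=t_2=0}\Gamma\big(u_a(t_1),u_b(t_2)\big)\ge0,
\]
which is the claim.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{ALOV24}
\addcontentsline{toc}{section}{Bibliography}

\bibitem[ALOV24]{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant. Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Ann.\ of Math.} 199 (2024), 259--299.

\bibitem[BBN03]{BBN} K.~Ball, F.~Barthe, and A.~Naor. Entropy jumps in the presence of a spectral gap. \emph{Duke Math.\ J.} 119 (2003), 41--63.

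\bibitem[Bap88]{Bapat} R.~B.~Bapat. Multinomial probabilities, permanents and a conjecture of Karlin and Rinott. \emph{Proc.\ Amer.\ Math.\ Soc.} 102 (1988), 467--472.

\bibitem[BCDP06]{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J.\ Funct.\ Anal.} 232 (2006), 222--258.

\bibitem[BH20]{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann.\ of Math.} 192 (2020), 821--891.

\bibitem[BL76]{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J.\ Funct.\ Anal.} 22 (1976), 366--389.

\bibitem[DHS23]{DHS} L.~Dello Schiavo, R.~Herry, and K.~Suzuki. Wasserstein geometry and Ricci curvature bounds for Poisson spaces. arXiv:2303.00398 (2023).

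\bibitem[EHS26]{EHS} M.~Erbar, M.~Huesmann, and H.~Stange. Non-local transport geometry for Papangelou point processes. arXiv:2611.22924 (2026).

\bibitem[EH14]{vEH} T.~van Erven and P.~Harremo\"es. R\'enyi divergence and Kullback--Leibler divergence. \emph{IEEE Trans.\ Inform.\ Theory} 60 (2014), 3797--3820.

\bibitem[Gur09]{Gurvits} L.~Gurvits. On multivariate Newton-like inequalities. In \emph{Advances in Combinatorial Mathematics}, Springer, 2009, 61--78.

\bibitem[Hil12]{Hillion} E.~Hillion. Concavity of entropy along binomial convolutions. \emph{Electron.\ Commun.\ Probab.} 17 (2012), no.~4.

\bibitem[HJ16]{HJ16} E.~Hillion and O.~Johnson. Discrete versions of the transport equation and the Shepp--Olkin conjecture. \emph{Ann.\ Probab.} 44 (2016), 276--306.

\bibitem[HJ17]{HJ17} E.~Hillion and O.~Johnson. A proof of the Shepp--Olkin entropy concavity conjecture. \emph{Bernoulli} 23 (2017), 3638--3649.

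\bibitem[HS25]{HS} M.~Huesmann and H.~Stange. Non-local Wasserstein geometry, gradient flows, and functional inequalities for stationary point processes. arXiv:2504.12047 (2025).

\bibitem[Joh17]{Johnson} O.~Johnson. Entropy and thinning of discrete random variables. In \emph{Convexity and Concentration}, Springer, 2017. arXiv:1510.05390.

\bibitem[KR81]{KR} S.~Karlin and Y.~Rinott. Entropy inequalities for classes of probability distributions II. The multivariate case. \emph{Adv.\ Appl.\ Probab.} 13 (1981), 325--351.

\bibitem[Mat78]{Mateev} P.~Mateev. On the entropy of the multinomial distribution. \emph{Theory Probab.\ Appl.} 23 (1978), 188--190.

\bibitem[Sch38]{Schoenberg} I.~J.~Schoenberg. Metric spaces and positive definite functions. \emph{Trans.\ Amer.\ Math.\ Soc.} 44 (1938), 522--536.

\bibitem[SH19]{SvH} Y.~Shenfeld and R.~van Handel. Mixed volumes and the Bochner method. \emph{Proc.\ Amer.\ Math.\ Soc.} 147 (2019), 5385--5402.

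\bibitem[SO81]{SO} L.~A.~Shepp and I.~Olkin. Entropy of the sum of independent Bernoulli random variables and of the multinomial distribution. In \emph{Contributions to Probability}, Academic Press, 1981, 201--206.

\bibitem[Sos00]{Soshnikov} A.~Soshnikov. Determinantal random point fields. \emph{Russian Math.\ Surveys} 55 (2000), 923--975.

\bibitem[Wan26]{Wang} H.~Wang. The sharp R\'enyi and Tsallis threshold in the Shepp--Olkin concavity problem. arXiv:2609.27433 (2026).

\bibitem[YJ09]{YJ} Y.~Yu and O.~Johnson. Concavity of entropy under thinning. In \emph{Proc.\ IEEE Int.\ Symp.\ Inform.\ Theory}, 2009. arXiv:0904.1446.

\end{thebibliography}

\end{document}
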